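\documentclass[10pt,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\fd}{\mathsf{d}}
\newcommand{\fu}{\mathsf{u}}
\newcommand{\fD}{\mathsf{D}}
\newcommand{\fU}{\mathsf{U}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\feeds}{\rightsquigarrow}

\title{On Term Rewriting Systems Whose Refinements\\ All Have a Rational Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Meyer proved that finite linear top-down and bottom-up term rewriting systems, and recognizable linear suffix systems, have a rational derivation. We replace these sufficient conditions by an exact one. We define the width of a rewriting sequence, and show that a recognizable linear system in proper form has bounded width if and only if its derivation is rational and remains so however its symbols are annotated. We then classify systems made of successive blocks of rules by the overlaps inside each block, and determine which patterns guarantee a rational derivation and which a recursive one. The first family contains the three earlier classes, needs no finiteness assumption, has an effective construction, and represents every rational tree relation.
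\end{abstract}

\section{Introduction}

The derivation of a rewriting system, that is, the set of pairs connected by a rewriting sequence, can be as complicated as reachability for a Turing machine. For some systems it is nevertheless rational, and a finite device then describes all these pairs at once. Caucal \cite{ca00} found four such families of word rewriting systems by restricting the overlaps between right-hand and left-hand sides. Meyer \cite{me04} carried the question over to terms, using the rational tree relations of Raoult \cite{ra97}. He obtained rationality for finite linear top-down systems, finite linear bottom-up systems and recognizable linear suffix systems.

Our purpose is to find how far such results can go. Their hypotheses survive when the symbols are annotated with finite information and some of the annotated rules are discarded, an operation we call \emph{refinement}. The largest class that a criterion of this kind can reach therefore consists of the systems whose refinements all have a rational derivation. Our main result (Theorem \ref{th:width}) identifies this class among the recognizable linear systems in proper form. It is the class of systems of \emph{bounded width}, a condition on cuts in the graphs of rewriting sequences, and a single refinement with three annotations suffices to detect it.

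Our second result (Theorem \ref{th:tame}) is an effective criterion. We divide a system into successive blocks and record how rules overlap inside each block. We determine exactly which records guarantee a rational derivation, and which a recursive one. The case of one block contains both theorems of \cite{me04} and removes the finiteness assumption from the first. With two blocks one already obtains systems that preserve recognizability in neither direction.

Most related work on overlaps concerns the preservation of recognizability, as in \cite{gv98,tks00,ds15} for terms and \cite{cd11} for words. The classes studied there contain systems with a non-rational derivation. We borrow from \cite{gv98} the idea that overlaps on ground subterms are harmless. Maletti \cite{ma17} showed that rational tree relations are the compositions of an inverse multi bottom-up transducer with a multi bottom-up transducer, and that the opposite order leaves the class. Our condition on the order of blocks, Lemma \ref{lem:comp} and Proposition \ref{prop:complete} are counterparts of his results for rewriting. Describing runs by graphs of bounded width in monadic second-order logic is a known method \cite{ce12,mp11}, used in \cite{bdgp17} to characterize word transducers with origin information. Our width resembles the scanwidth of \cite{bsw20}. The main new argument is the converse, which recovers a bound on the width from rationality alone.

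Section \ref{sec:prelim} recalls rational relations and some facts of logic. Section \ref{sec:trs} introduces the graph of a rewriting sequence and the classification. Sections \ref{sec:width} and \ref{sec:tame} prove the two theorems. Proofs not given in the text are in the appendix.

\section{Terms, Rational Relations and Graphs}
\label{sec:prelim}

Let $F$ be a finite ranked alphabet and $X$ a finite set of variables. We put $k=|X|$ and let $\Delta$ be two plus the largest arity in $F$. A term is \emph{linear} if no variable occurs twice in it, and \emph{ground} if it has no variable. The subterm of $t$ at a node $p$, and also its set of nodes, is written $t|_p$. A node is its own ancestor and descendant. A set of terms is \emph{recognizable} if a finite tree automaton accepts it, variables being read as constants.

In a \emph{grammar} \cite{ra97}, a non-terminal $A$ is a tuple of $n\geq1$ variables. There are finitely many productions $A\to\alpha$, where $\alpha$ is a linear $n$-tuple of terms whose variables are grouped into complete, numbered instances of non-terminals. A production replaces the $n$ variables of one instance simultaneously. A binary relation on ground terms is \emph{rational} if it is generated from a non-terminal of length two. Rational relations are recursive and closed under inverse, and on unary terms they are the relations of finite transducers \cite{ra97}.

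We use two standard facts on monadic second-order logic (MSO) over finite labelled graphs with constants \cite{ce12}.
\begin{description}
\item[(L1)] There are finitely many theories of quantifier rank $q$, defined by a computable list of sentences. If a graph is built from others by disjoint union, adding edges between constants, and renaming or forgetting constants, its theory of rank $q$ depends only on theirs.
\item[(L2)] Given $b$ and a sentence, it is decidable whether the sentence has a model of tree-width at most $b$.
\end{description}
A \emph{carving} of a graph splits its vertex set in two, recursively, down to singletons. The \emph{carving width} \cite{st94} is the least $b$ such that, in some carving, at most $b$ edges leave each set. The tree-width is then at most $3b$. Here and below, an edge \emph{leaves} a set if exactly one of its ends is in the set.

\section{Term Rewriting Systems}
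\label{sec:trs}

A \emph{rule} $l\to r$ is a pair of linear terms. We allow a variable to occur on one side only. A \emph{system} $R$ is always \emph{recognizable}: it is a finite union of sets of rules $U\times V$, with $U$ and $V$ recognizable. This includes all finite linear systems. A step rewrites a ground term $c[l\sigma]$ into $c[r\sigma]$, and the relation $\to_R^*$ is the \emph{derivation} of $R$.

A system is \emph{proper} if no side is a variable and the two sides of each rule have the same variables. Every system has a \emph{proper form}, obtained in two stages.
\begin{enumerate}
\item If some side is a variable, add a unary symbol $e$. Replace each side $x$ by $e(x)$. In every other side, allow any number of symbols $e$ above each non-root, non-variable node.
\item Replace the variables occurring on one side only by arbitrary ground terms.
\end{enumerate}

\begin{lemma}\label{lem:proper}
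The derivation of a system is obtained from that of its proper form by erasing $e$. Hence a grammar for the latter yields a grammar for the former.
\end{lemma}

A system $R'$ over $F'$ is a \emph{refinement} of $R$ if some arity-preserving map $F'\to F$ sends every rule of $R'$ to a rule of $R$.

\paragraph{The Graph of a Rewriting Sequence.}
Let $R$ be proper and let $\delta$ be a rewriting sequence from $s$ to $t$. A step \emph{consumes} the occurrences of symbols matched by its left-hand side and \emph{produces} new ones for its right-hand side. All other occurrences survive.

The graph $G(\delta)$ has as \emph{outer} vertices the nodes of disjoint copies of $s$ and $t$. We denote their set by $V$. Its \emph{inner} vertices are, for each step, the non-variable nodes of a fresh copy of both sides of the rule. The vertices of $s$ and of right-hand sides are \emph{producers}, and the others are \emph{consumers}. There are three kinds of edges:
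\begin{itemize}
\item a \emph{tree edge} from each vertex to each of its non-variable children;
\item a \emph{step edge} from the root of $l$ to the root of $r$, for each step $l\to r$;
\item a \emph{link} from the producer of each occurrence to its consumer.
\end{itemize}
Labels record these kinds, the symbols, the indices of children, and the names of variable children. All degrees are at most $\Delta$.

Links and step edges form disjoint directed paths, called \emph{threads}. For a producer $x$ and a child index $a$, the \emph{trace} of $(x,a)$ is the following walk. Follow the link from $x$ to its consumer $y$. If the $a$-th child of $y$ is a vertex, stop at $y$, and call that child the \emph{target}. Otherwise the child is a variable $z$. Climb to the root, cross the step edge, and descend to the vertex $x'$ that has $z$ as a child, say of index $a'$. Then continue with the trace of $(x',a')$.

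\begin{lemma}\label{lem:graph}
A labelled graph is the graph of a rewriting sequence of $R$ if and only if the following conditions hold.
\begin{enumerate}
\item It consists of two ground terms and of copies of rules as above, and its links form a symbol-preserving bijection from producers to consumers.
\item The steps can be ordered so that all links between steps go strictly forward.
\item If a vertex $x'$ is the $a$-th child of a producer $x$, then the thread of $x'$ ends at the target of $(x,a)$.
\end{enumerate}
Every order as in 2 then gives a sequence with this graph. These graphs are effectively MSO-definable.
\end{lemma}

\paragraph{Classification of Rewriting Systems.}
An inner vertex is \emph{live} if it has a variable below it in its side. Outer vertices are not live. A link from $x$ to $y$, both live, has the \emph{feature}
\begin{itemize}
\item $\fd$ if $y$ is the root of its side and $x$ is not;
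\item $\fu$ if $x$ is the root of its side and $y$ is not;
\item $\fD$ if, for some $a$, the $a$-th child of $x$ is a variable and that of $y$ is a live vertex;
\item $\fU$ if, for some $a$, the $a$-th child of $y$ is a variable and that of $x$ is a live vertex.
\end{itemize}
Other links have no feature. Thus $\fd$ and $\fu$ say that the top of the rewritten region moves down or up, while $\fD$ and $\fU$ say the same of its bottom. Reversing a sequence exchanges $\fd$ with $\fu$, and $\fD$ with $\fU$.

\begin{definition}
A \emph{profile} is a sequence $P=(P_1,\dots,P_m)$ of sets of features. A system \emph{has profile} $P$ if its proper form can be partitioned into possibly empty systems $R_1,\dots,R_m$, called \emph{blocks}, such that the following holds in every rewriting sequence. A link from a step of $R_i$ to a step of $R_j$ satisfies $i\leq j$, and if $i=j$ its features belong to $P_i$.

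The profile is \emph{ordered} if there are no $i\leq j$ with $\fU\in P_i$ and $\fD\in P_j$. It is \emph{tame} if moreover no $P_i$ contains $\{\fd,\fU\}$ or $\{\fu,\fD\}$. A system is tame if it has a tame profile.
\end{definition}

To compare with \cite{me04}, call \emph{overlap} of a right-hand side $r$ and a left-hand side $l$, renamed apart, a unifiable pair $(r|_p,l|_q)$ of non-variable subterms where $p$ or $q$ is the root. A side that is a variable overlaps every non-variable proper subterm of the other side. A system is
\begin{itemize}
\item \emph{top-down} if, in every overlap, $q$ is the root and $l$ is an instance of $r|_p$;
\item \emph{bottom-up} if its inverse is top-down;
\item \emph{suffix} if, in every overlap, $r|_p$ and $l|_q$ are equal up to renaming and contain all the variables of $r$ and of $l$ respectively.
\end{itemize}
All three classes are closed under refinement.

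\begin{lemma}\label{lem:classes}
Top-down, bottom-up and suffix systems have the profiles $(\{\fd,\fD\})$, $(\{\fu,\fU\})$ and $(\{\fd,\fu\})$ respectively.
\end{lemma}

The negative half of the classification rests on familiar examples.

\begin{proposition}\label{prop:neg}
If $P$ is not ordered, some finite system of profile $P$ has a non-recursive derivation. If $P$ is not tame, some finite system of profile $P$ has a non-rational derivation.
\end{proposition}

\begin{proof}
Apply the reduction to the modified Post correspondence problem \cite{hu79} to a universal machine. This gives fixed pairs of words $(\alpha_i,\beta_i)$ for which the following problem is undecidable: given $\alpha$ and $\beta$, are there indices with $\alpha\alpha_{i_1}\cdots\alpha_{i_n}=\beta\beta_{i_1}\cdots\beta_{i_n}$? View the letters $a$ as unary symbols, write $\tilde\alpha$ for the reversal of $\alpha$, and take
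\begin{align*}
R_1:&\quad p(x,y)\to p(\tilde\alpha_i x,\tilde\beta_i y),\qquad p(x,y)\to q(x,y),\\
R_2:&\quad q(ax,ay)\to q(x,y).
\end{align*}
The answer is yes exactly when $p(\tilde\alpha\#,\tilde\beta\#)\to^* q(\#,\#)$. This system has profile $(\{\fU\},\{\fD\})$. It also has profile $(\{\fU,\fD\})$, since $p$ and $q$ occur only at roots of sides and letters never do. Hence it has every profile that is not ordered.

The rule $gx\to fgfx$, considered in \cite{me04}, has profile $(\{\fd,\fU\})$. It derives from $g\#$ the non-regular set $\{f^ngf^n\#\mid n\geq0\}$, so its derivation is not rational. Its inverse has profile $(\{\fu,\fD\})$. \qed
\end{proof}

\begin{remark}
The condition on variables for suffix systems is the literal reading of \cite{me04}, where the context around an overlap has no variable besides its hole. It cannot simply be dropped. In $R_1\cup R_2$, give $p$ and $q$ a third argument, equal to a constant $c$ on the left and to a constant $b$ on the right, and add the rule $b\to c$. Every overlap is now the inclusion of a whole side, and the derivation is still non-recursive.
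\end{remark}

\section{Derivation of Systems of Bounded Width}
\label{sec:width}

In this section $R$ is proper. We show first that bounded width yields a grammar, and then that a grammar for one particular refinement bounds the width.

The \emph{outer part} of a set $S$ of vertices of $G(\delta)$ is $S\cap V$. The \emph{cost} of $Y\subseteq V$ is the least number of edges leaving a set with outer part $Y$. The set $Y$ is \emph{closed} if it contains the descendants of its elements. Its \emph{roots} are then its elements with no parent in $Y$.

\begin{definition}
The \emph{$w$-good} sets form the least family such that a closed set of cost at most $w$ is $w$-good whenever it is a disjoint union of $w$-good sets and of some of its own roots. The \emph{width} of $\delta$ is the least $w$ for which $V$ is $w$-good. A system has \emph{bounded width} if the widths of its sequences are bounded.
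\end{definition}

In other words, $s$ and $t$ can be taken apart from the top while only boundedly many edges are cut around each part.

\begin{proposition}\label{prop:suff}
A system of bounded width has a rational derivation. A grammar can be computed from bounds on the width and on the carving width of its graphs.
\end{proposition}

\begin{proof}
Let $w$ bound the width, and let $q$ be the quantifier rank of the sentence given by Lemma \ref{lem:graph}. A \emph{piece} is a vertex set in some $G(\delta)$, with non-empty closed outer part and at most $w$ leaving edges, which are numbered. We view it as an induced subgraph with a constant for the end of each leaving edge that lies in the piece. Its \emph{type} consists of its theory of rank $q$ and of the labels and directions of these edges.

A root of the outer part is the root of $s$, the root of $t$, or the end of a leaving tree edge. There are thus at most $w+2$ roots, and the type fixes an order on them. The \emph{value} of the piece is the tuple of subterms at these roots.

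The non-terminals are the types. Suppose that a piece $S$ contains disjoint pieces $S_1,\dots,S_j$, and that every outer vertex of $S$ outside them is a root. We add a production from the type of $S$ to the value of $S$, in which the value of each $S_i$ is replaced by a new instance of its type. Such a production has at most $w+2$ function symbols, so there are finitely many. The axiom produces the types of whole graphs.

Every tuple generated from a type is the value of a piece of that type. Indeed, take the pieces $S,S_1,\dots,S_j$ behind the first production, and replace each $S_i$ by the piece given by induction. By (L1), the result is again the graph of a sequence, and $S$ keeps its type. Its value is now the generated tuple. Thus the grammar generates only pairs of $\to_R^*$.

For the converse, let $\partial S$ be the number of edges leaving $S$, and recall that
\[
\partial(S\cap T)+\partial(S\cup T)\leq\partial S+\partial T,\qquad
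\partial(S\setminus T)+\partial(T\setminus S)\leq\partial S+\partial T.
\]
By the first inequality there is a least set $Y^*$ realizing the cost of $Y$, and $Y\subseteq Z$ implies $Y^*\subseteq Z^*$. By the second, $Y^*$ and $Z^*$ are disjoint whenever $Y$ and $Z$ are. Induction on a non-empty $w$-good set $Y$ now shows that the type of $Y^*$ generates its value. For $Y=V$ this value is $(s,t)$.

Finally, the existence of pieces giving a prescribed production is an MSO property of $G(\delta)$. With a bound on the carving width, (L2) decides whether some graph has this property. \qed
\end{proof}

Let the \emph{charge} of a term over $F\times\{-1,0,1\}$ be the sum of its annotations. The refinement $R^\pm$ consists of the annotated rules of $R$ in which both sides have the same charge and every subterm has charge $-1$, $0$ or $1$. It is recognizable, and it is finite if $R$ is. Its steps preserve the charge.

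We view $G(\delta)$ as a network. Each edge has capacity $1$ in both directions, except that the tree edges of $s$ and $t$ have infinite capacity downwards. A \emph{flow} must respect the capacities and be conserved at inner vertices. Given a flow and $Z\subseteq V$, let $\nu(Z)$ be the sum, over $v\in Z$, of the net flow leaving $v$ along its link.

\begin{lemma}\label{lem:balanced}
Suppose that $R^\pm$ has a rational derivation. There is $K\geq1$ such that, for every $\delta$ and every integer flow on $G(\delta)$, some family $\mathcal Z$ of closed sets has the following properties.
\begin{enumerate}
\item $V\in\mathcal Z$, and each $Z\in\mathcal Z$ has at most $K$ roots and satisfies $|\nu(Z)|\leq K$.
\item Each non-empty $Z\in\mathcal Z$ is a disjoint union of smaller members, or has a root $v$ with $Z\setminus\{v\}\in\mathcal Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Annotate each occurrence with the flow on its link, from producer to consumer. By conservation, this turns $\delta$ into a sequence of $R^\pm$. Parse its pair of end terms in a fixed grammar.

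Each instance of a non-terminal generates a closed set $Z$ with a bounded number of roots. Replace what it generates by a smallest tuple generated by the same non-terminal. The two terms have equal charges before and after this change, so $|\nu(Z)|$ is at most the size of that tuple.

Let $\mathcal Z$ consist of these sets, together with those obtained by removing the symbols of the corresponding production one at a time from the top. Productions have bounded size, so both quantities remain bounded. \qed
\end{proof}

The family $\mathcal Z$ depends on the flow, and its members may have large cost. We will use it only to choose one move, and take a new flow for the next move.

Fix an integer $\Lambda\geq1$. For $u,c\in V$, write $u\feeds c$ if $u=c$ or if there is a flow of value $\Lambda$ from $u$ to $c$, conserved at all other vertices. This relation is transitive by the max-flow min-cut theorem, and it holds whenever $c$ is a descendant of $u$. A set $Y\subseteq V$ is \emph{saturated} if $u\in Y$ and $u\feeds c$ imply $c\in Y$. Saturated sets are closed.

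\begin{lemma}\label{lem:saturated}
A saturated set with at most $h$ roots has cost at most $h+2h\Delta^\Lambda$.
\end{lemma}

\begin{proof}
Let $Y$ be a counterexample. At most $h$ tree edges of $s$ and $t$ leave $Y$. By Menger's theorem, there are $2h\Delta^\Lambda$ edge-disjoint paths from $Y$ to $V\setminus Y$ that use no tree edge of $s$ or $t$. Their ends are distinct, since an outer vertex has only one link. At least $\Delta^\Lambda$ of them start below the same root $m$ of $Y$ and end in the same term, $s$ or $t$. Mark their last vertices.

Descend from the root of that term, always choosing a child with the most marked descendants, until no mark remains strictly below. We reach a marked vertex $c$, so $c\notin Y$. Each move divides the number of marked descendants by at most $\Delta$, so this number decreases at least $\Lambda$ times. Hence $\Lambda$ marks are joined to the branch leading to $c$ by disjoint, possibly empty, upward paths.

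For each of these marks, send one unit down from $m$, along the path to the mark, up to the branch, and down to $c$. This shows that $m\feeds c$, a contradiction. \qed
\end{proof}

\begin{theorem}\label{th:width}
For a proper recognizable linear system $R$, the following are equivalent.
\begin{enumerate}
\item $R$ has bounded width.
\item Every refinement of $R$ has a rational derivation.
\item $R^\pm$ has a rational derivation.
\end{enumerate}
\end{theorem}

\begin{proof}
The graphs of a refinement are graphs of $R$ with other labels, so 1 implies 2 by Proposition \ref{prop:suff}. Clearly 2 implies 3. Assume 3, take $K$ from Lemma \ref{lem:balanced}, and put
\[
h=2\Delta^K,\qquad L=2K+\Delta,\qquad \Lambda=2^{2h+1}L,\qquad w=h+2h\Delta^\Lambda.
\]
We show that every sequence $\delta$ has width at most $w$.

A \emph{fork} of a root $m$ of a closed set $Y$ is a proper ancestor of $m$ having at least two children with descendants in $Y$. Call $Y$ \emph{shallow} if it is saturated and each of its roots has at most $K$ forks. A shallow set has at most $h$ roots, hence cost at most $w$ by Lemma \ref{lem:saturated}. The set $V$ is shallow. It is therefore enough to prove that a non-empty shallow set $Y$ either splits into two non-empty shallow sets, or remains shallow when one of its roots is removed.

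If $Y$ splits into two non-empty saturated sets, these are shallow. Assume that it does not.

\smallskip\noindent
\emph{Choice of a flow.} We select pairs $u_i\feeds c_i$ of distinct elements of $Y$, for $1\leq i\leq n\leq2h$, in two ways.
\begin{itemize}
\item Join two distinct roots $m,m'$ of $Y$ if $m\feeds c$ for some descendant $c$ of $m'$. The subterms at the roots of a connected component form a saturated set, so this graph is connected. Select one pair $(m,c)$ for each edge of a spanning tree.
\item Call a root $m$ \emph{blocked} if $u\feeds m$ for some $u\in Y\setminus\{m\}$. Select one such pair $(u,m)$ for each blocked root.
\end{itemize}
Let $f_i$ be a flow of value $\Lambda$ from $u_i$ to $c_i$, and let $\theta_i=2^iL$. Since $\sum_i\theta_i\leq\Lambda$, the combination $\sum_i(\theta_i/\Lambda)f_i$ is a flow. Its net outflow at each vertex is an integer. By the integrality theorem for flows \cite{sc03}, its values can be rounded up or down without changing these outflows. Let $f$ be the resulting integer flow.

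Write $\inn(v)$ for the amount of $f$ descending the tree edge above $v\in V$, or $0$ if there is no such edge. Then $\inn(v)\geq-1$. For a closed set $Z$, put $\varepsilon_i(Z)=\mathbf 1_Z(u_i)-\mathbf 1_Z(c_i)$. Summing the outflows over $Z$ gives
\begin{equation}\label{eq:cons}
\nu(Z)-\sum_{v\text{ root of }Z}\inn(v)\ =\ \sum_i\varepsilon_i(Z)\,\theta_i.
\end{equation}
The right-hand side has absolute value at least $2L>3K$ unless all the $\varepsilon_i(Z)$ vanish.

Let $m=c_i$ be blocked. Every edge at $m$ other than the one above it has capacity $1$ towards $m$. So $f_i$ brings at least $\Lambda-\Delta$ through the edge above $m$, and every other $f_j$ brings at least $-1$. Hence
\begin{equation}\label{eq:blocked}
\inn(m)\geq\theta_i-\Delta-1>2K\qquad\text{for every blocked root }m.
\end{equation}

\smallskip\noindent
\emph{Choice of a root.} Take the family $\mathcal Z$ of Lemma \ref{lem:balanced} for $f$, and a minimal member $Z$ containing $Y$. All the $\varepsilon_i(Z)$ vanish, so by (\ref{eq:cons}) the sum of $\inn$ over the roots of $Z$ is at most $K$. There are at most $K$ roots, and each contributes at least $-1$. Therefore
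\begin{equation}\label{eq:small}
-K\leq\sum_{v\in M}\inn(v)\leq2K\qquad\text{for every set $M$ of roots of }Z.
\end{equation}

Suppose that $Z$ is a disjoint union of smaller members $Z_j$. The roots of $Z_j$ are roots of $Z$, so (\ref{eq:cons}) and (\ref{eq:small}) force all the $\varepsilon_i(Z_j)$ to vanish. Thus no selected pair is separated. As the $Z_j$ are closed, the spanning tree puts all the roots of $Y$, and so all of $Y$, into one $Z_j$. This contradicts minimality.

Hence $Z\setminus\{m\}\in\mathcal Z$ for some root $m$ of $Z$. By minimality $m\in Y$, so $m$ is a root of $Y$. By (\ref{eq:blocked}) and (\ref{eq:small}) it is not blocked, which means that $Y\setminus\{m\}$ is saturated.

Each fork of $m$ lies outside $Z$, and has a root of $Z$ below one of its children not leading to $m$. Different forks give different roots. So $m$ has at most $K-1$ forks, and its children have at most $K$ forks in $Y\setminus\{m\}$. The other roots gain no fork. Thus $Y\setminus\{m\}$ is shallow. \qed
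\end{proof}

\begin{example}
Refinements cannot be left out of the statement. Over $\{f,g,a\}$, the rule $f(gx,y)\to f(x,gy)$ has a rational derivation: one non-terminal adds a $g$ to the first argument of an input $f$ and to the second argument of the corresponding output $f$. With two annotated copies of $g$, the same rule reverses words, which a finite transducer cannot do.

Plain rationality has no decidable characterization either. Read the relations of a finite monoid presentation of a group in both directions. The derivation is rational exactly when the group is finite, since otherwise the class of the empty word is not regular. Finiteness is undecidable by the Adian--Rabin theorem.
\end{example}

\section{Derivation of Tame Systems}
\label{sec:tame}

We now bound the width of tame systems, first within one block and then across blocks. In the next three lemmas the system is proper, and \emph{bounded} means bounded by a computable function of $k$ and $\Delta$.

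\begin{lemma}\label{lem:noU}
Let $\delta$ lead from $s$ to $t$, with no link of feature $\fU$. Then $G(\delta)$ has bounded carving width. Moreover, there are vertex sets $S_y$, for the nodes $y$ of $t$, with the following properties.
\begin{enumerate}
\item The set of the root is the whole graph. The sets of the children of $y$ are disjoint subsets of $S_y$.
\item The outer part of $S_y$ is closed and meets $t$ in $t|_y$.
\item At most $2k+3$ edges leave $S_y$.
\end{enumerate}
\end{lemma}

Define \emph{$w$-simple} sets like $w$-good sets, but allow only sets whose intersection with $t$ is empty or a single subterm.

\begin{lemma}\label{lem:simple}
If the features in $G(\delta)$ all belong to $\{\fd,\fD\}$, or all belong to $\{\fd,\fu\}$, then $V$ is $w$-simple for a bounded $w$.
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $\delta_1$ lead from $s$ to $u$ with no link of feature $\fU$, and let $\delta_2$ lead from $u$ to $t$.
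\begin{enumerate}
\item If their graphs have carving widths $b_1$ and $b_2$, then $G(\delta_1\delta_2)$ has carving width at most $b_1+(2k+4)b_2$.
\item If the set of outer vertices of $\delta_1$ is $w_1$-simple and $\delta_2$ has width $w_2$, then $\delta_1\delta_2$ has width at most $w_2+(w_2+1)w_1$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{th:tame}
Let $P$ be a profile.
\begin{enumerate}
\item All recognizable linear systems of profile $P$ have a rational derivation if and only if $P$ is tame. A grammar can then be computed from the system and $P$.
\item All of them have a recursive derivation if and only if $P$ is ordered.
\end{enumerate}
Moreover, for ordered $P$, it is decidable whether a given partition into blocks witnesses $P$.
\end{theorem}

\begin{proof}
Both conditions are necessary by Proposition \ref{prop:neg}. Let $P$ be ordered, and work with the proper form. By Lemma \ref{lem:graph}, any sequence can be reordered, without changing its graph, into $\delta_1\cdots\delta_m$, where $\delta_i$ uses block $i$. Let $j$ be the last index with $\fD\in P_j$, or $0$ if there is none. Then $\fU\notin P_i$ for $i\leq j$, and $\fD\notin P_i$ for $i>j$.

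Start from the empty sequence at the term reached after $\delta_j$. It has width at most $2$ and bounded carving width. Prepend $\delta_j,\dots,\delta_1$ in turn, using Lemmas \ref{lem:noU} and \ref{lem:comp}(1). Then append $\delta_{j+1},\dots,\delta_m$, using the same lemmas on the reversed sequences. This gives a computable bound on the carving width. By (L2), we can decide whether some term of one recognizable set derives some term of another. Together with Lemma \ref{lem:proper}, this proves 2.

Suppose that $P$ is tame. For $i\leq j$, the set $P_i$ is contained in $\{\fd,\fD\}$ or in $\{\fd,\fu\}$. For $i>j$, it is contained in $\{\fu,\fU\}$ or in $\{\fd,\fu\}$. The same procedure, with Lemmas \ref{lem:simple} and \ref{lem:comp}(2), gives a computable bound on the width. Proposition \ref{prop:suff} and Lemma \ref{lem:proper} prove 1.

Finally, the bound on carving width holds for each sequence whose own links respect $P$. A partition fails to witness $P$ exactly when one such sequence can be extended by a step that creates a forbidden link. This is an MSO property of its graph: guess a left-hand side occurring in $t$, and inspect the producers of its nodes. So (L2) applies. \qed
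\end{proof}

In particular, it is decidable whether a finite proper system is tame. Lemma \ref{lem:classes} gives the following special case.

\begin{corollary}
Every recognizable linear top-down, bottom-up or suffix system has an effectively rational derivation.
\end{corollary}

\begin{example}
Consider the rules
\[
f(gx,gy)\to h(f(x,y)),\qquad f(x,y)\to f'(x,y),\qquad h(f'(x,y))\to f'(g'x,g'y).
\]
With the first two rules as first block, the profile is $(\{\fd,\fD\},\{\fu,\fU\})$, so the derivation is rational. Neither the image of $h^*f'(a,a)$ nor the inverse image of $h^*f(a,a)$ is recognizable. Hence neither this system nor its inverse belongs to a class of \cite{me04,gv98,tks00,ds15}.
\end{example}

Two blocks already need the full power of grammars. Write $t'$ for the copy of a term $t$ over a disjoint copy of $F$.

\begin{proposition}\label{prop:complete}
For every rational relation $T$, there are a finite tame system and symbols $I,I'$ such that $(s,t)\in T$ if and only if $I(s)\to^*I'(t')$.
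\end{proposition}

\begin{proof}
Take a grammar with axiom $I$. By duplicating non-terminals, we may assume that each variable always contributes to the same component of the pair. For each non-terminal $A$, take function symbols $A$ and $A'$ whose arities are its numbers of variables for the first and the second component.

Let a production $\pi$ replace these two groups of variables of $A$ by the tuples $\alpha$ and $\beta$. Let it contain instances of $B_1,\dots,B_n$, with groups of variables $\bar x_i$ and $\bar y_i$. We introduce a symbol $\pi$ and the rules
\[
A(\alpha)\to\pi(B_1(\bar x_1),\dots,B_n(\bar x_n)),\qquad
\pi(B'_1(\bar y_1),\dots,B'_n(\bar y_n))\to A'(\beta').
\]
The two kinds of rules are the blocks of the profile $(\{\fd,\fD\},\{\fu,\fU\})$. In a sequence from $I(s)$ to $I'(t')$ sorted by blocks, the first block builds a parse tree with first component $s$, and the second block computes its second component. Conversely, every parse tree gives such a sequence. \qed
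\end{proof}

\section{Conclusion}

Among proper recognizable linear systems, those of bounded width form the largest class that is closed under refinement and has only rational derivations. Tame profiles give an effective part of this class, and no other profile guarantees rationality. Linearity cannot be dropped from this criterion. The rule $gx\to f(x,x)$ has no overlap, but it turns $g^na$ into a complete binary tree, which contradicts the semilinearity of symbol counts in a grammar.

We have not settled whether bounded width is decidable, and we expect that it is not. The bound in the proof of Theorem \ref{th:width} is triply exponential in $K$, and the grammars obtained through MSO are large. Direct constructions for tame systems would be needed for applications to verification.

\begin{thebibliography}{99}

\bibitem{bsw20} V. Berry, C. Scornavacca, M. Weller. Scanning phylogenetic networks is NP-hard. SOFSEM 2020.

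\bibitem{bdgp17} M. Boja\'nczyk, L. Daviaud, B. Guillon, V. Penelle. Which classes of origin graphs are generated by transducers? ICALP 2017, LIPIcs 80, 114:1--114:13.

\bibitem{ca00} D. Caucal. On word rewriting systems having a rational derivation. FoSSaCS 2000, LNCS 1784.

\bibitem{cd11} D. Caucal, T. H. Dinh. Regularity and context-freeness over word rewriting systems. FoSSaCS 2011, 214--228.

\bibitem{ce12} B. Courcelle, J. Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{ds15} I. Durand, G. S\'enizergues. Bottom-up rewriting for words and terms. \emph{J. Symbolic Computation} 67, 2015. arXiv:0903.2554.

\bibitem{gv98} P. Gyenizse, S. V\'agv\"olgyi. Linear generalized semi-monadic rewrite systems effectively preserve recognizability. \emph{Theoretical Computer Science} 194, 1998.

\bibitem{hu79} J. Hopcroft, J. Ullman. \emph{Introduction to Automata Theory, Languages, and Computation}. Addison-Wesley, 1979.

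\bibitem{mp11} P. Madhusudan, G. Parlato. The tree width of auxiliary storage. POPL 2011.

\bibitem{ma17} A. Maletti. Synchronous forest substitution grammars. \emph{Acta Cybernetica} 23, 269--281, 2017.

\bibitem{me04} A. Meyer. On term rewriting systems having a rational derivation. FoSSaCS 2004, LNCS 2987. arXiv:0705.4064.

\bibitem{ra97} J.-C. Raoult. Rational tree relations. \emph{Bull. Belgian Math. Soc.} 4, 1997.

\bibitem{sc03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{st94} P. Seymour, R. Thomas. Call routing and the ratcatcher. \emph{Combinatorica} 14, 1994.

\bibitem{tks00} T. Takai, Y. Kaji, H. Seki. Right-linear finite path overlapping term rewriting systems effectively preserve recognizability. RTA 2000, LNCS 1833.

\end{thebibliography}

\appendix
\section{Appendix: Remaining Proofs}

\subsection{Term Rewriting Systems}

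\paragraph{Proof of Lemma \ref{lem:proper}.}
The second stage does not change the rewriting relation, so consider the system after the first stage. Erasing $e$ maps its steps to steps of $R$.

Any of its sequences can be modified so that the last term has one more $e$ above a prescribed node. To see this, look at the last step. If the node is a non-root node of the right-hand side, use the rule with one more $e$ there. If it lies in the value of a variable occurring only on the right, change that value. Otherwise, by induction, insert $e$ in the preceding term: above the redex if the node is the root of the right-hand side, and above the same node in the remaining cases.

We can now lift a sequence of $R$ step by step. A non-variable left-hand side matches with the symbols $e$ found between its nodes. For a variable left-hand side, we first insert the required $e$. \qed

\paragraph{Proof of Lemma \ref{lem:graph}.}
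Consider the following property of a term in the sequence.
\begin{quote}
$(*)$ If the occurrence produced at $x$ has as $a$-th child the occurrence produced at $x'$, then the thread of $x'$ ends at the target of $(x,a)$.
\end{quote}
In $G(\delta)$, property $(*)$ holds for the last term, and for parent--child pairs inside a left-hand side about to be rewritten. For every other pair, a step only moves $x'$ along its thread or $(x,a)$ along its trace. So $(*)$ holds throughout by backward induction, which gives 3. Conditions 1 and 2 are clear.

Conversely, assume 1--3 and fix an order as in 2. We perform the steps in turn. We maintain $(*)$, and a correspondence between the occurrences of the current term and the \emph{current} links, those whose producer has been reached but whose consumer has not. Both hold initially, by 3. A thread has at most one current link.

All vertices of the next left-hand side have current links. Let $y'$ be the $a$-th child of $y$ in this side, let $x$ be linked to $y$, and let $x'$ produce the current $a$-th child of the occurrence of $x$. The target of $(x,a)$ is $y'$, so the thread of $x'$ ends at $y'$. Its only current link therefore goes from $x'$ to $y'$. Thus the left-hand side matches as the links prescribe. After the step, $(*)$ holds inside the right-hand side by 3, and elsewhere as above. The same matching argument shows that the final term is $t$.

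Conditions 1--3 involve only runs of tree automata, acyclicity and reachability, so they are expressible in MSO. \qed

\paragraph{Proof of Lemma \ref{lem:classes}.}
By symmetry, it suffices to exclude $\fu$ and $\fU$ for top-down systems, and $\fU$ for suffix systems.

The first stage of the proper form preserves both classes. Indeed, apart from two sides $e(x)$ that coincide, each new overlap gives an old one when $e$ is erased. Neither class allows an overlap with a variable side, and in the other sides no $e$ is inserted directly above a variable. So the new overlap has the required shape. The vertices added by the second stage are not live, and we may argue on the rules before that stage.

As long as an occurrence survives, each of its children is either the original one or the root of a later right-hand side. Since the rules are linear, this has the following consequence.
\begin{quote}
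$(\dagger)$ Suppose that a step consumes at node $q$ of $l$ the occurrence produced at node $p$ of $r$, and consumes no root of a right-hand side strictly below $q$. Then $r|_p$ and $l|_q$ unify.
\end{quote}
For a given step, let $Q$ be the set of non-root nodes of $l$ at which a root of a right-hand side is consumed. By $(\dagger)$, each lowest element of $Q$ gives an overlap. So $Q$ is empty in a top-down system, which excludes $\fu$. In a suffix system, each element of $Q$ lies above all the variables of $l$.

Now take the first step, if any, that consumes at $q$ an occurrence produced at $p$, where for some $a$ the $a$-th child of $q$ is a variable and that of $p$ is not. As long as neither node is a root, move to their parents. The parents again correspond to one occurrence, since otherwise an earlier step consumed the parent in $r$ without its child.

We reach nodes $p_0$ and $q_0$, one of which is a root. The nodes strictly between $q_0$ and the variable consume non-root nodes of $r$, so they are not in $Q$. In both classes it follows that no element of $Q$ is strictly below $q_0$. By $(\dagger)$ we obtain an overlap in which a variable of $l$ faces a non-variable subterm of $r$. Neither class allows this. \qed

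\subsection{Derivation of Tame Systems}

The \emph{edge above} a vertex is the tree edge from its parent or, for the root of a side, the step edge. The main thread goes from the root of $s$ to the root of $t$. Every other thread ends at a consumer that has a parent, and we say that it \emph{hangs} from the link of this parent. Hanging organizes the threads into a tree, because the thread of the parent ends later, or higher in the same term.

A \emph{segment} $\sigma$ is a subpath of a thread from a producer to a consumer. Let $S(\sigma)$ consist of the vertices of $\sigma$ and, recursively, of the sets $S(\tau)$ for the threads $\tau$ hanging from its links. Let $[\sigma]$ be the outer part of $S(\sigma)$. It meets $t$ in $t|_y$ if $\sigma$ ends at a node $y$ of $t$, and misses $t$ otherwise.

\paragraph{Proof of Lemma \ref{lem:noU}.}
Let $\sigma$ be a segment from $x$ to $y$. Call a thread \emph{direct} if the parent of its first vertex is linked to the parent of its last vertex. Since $\fU$ does not occur, condition 3 of Lemma \ref{lem:graph} shows that every thread with a live first vertex is direct.

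An edge leaving $S(\sigma)$ is the edge above $x$, the edge above $y$, or the edge above the first vertex of a non-direct thread. Traces use no edge of the last kind, since that vertex is not live. Traces ascend in left-hand sides and descend in right-hand sides. This gives:
\begin{quote}
(a) A trace can enter $S(\sigma)$ only by the edge above $x$, and only if $x$ is live. It can exit only by the edge above $y$, and only if $y$ is live.
\end{quote}
Suppose that the edge above the first vertex of a thread, other than the thread of $\sigma$, leaves $S(\sigma)$. The corresponding trace ends on the link from which that thread hangs, so it has exactly one end in $S(\sigma)$. It therefore uses one of the two edges in (a). Each variable of a step lies on only one such trace, so each of these two edges is used by at most $k$ of them. Hence at most $2k+3$ edges leave $S(\sigma)$.

Applying (a) to the traces that start in $s$, we also obtain:
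\begin{quote}
(b) If $y$ is not live, then $[\sigma]$ is closed.

(c) If $x$ is an inner vertex that is not live, then $[\sigma]$ misses $s$.
\end{quote}
For (c), consider a topmost node of $s$ in $[\sigma]$. It is not the root of $s$, and the trace from its parent would have to enter $S(\sigma)$.

For $y$ in $t$, take $S_y=S(\tau)$, where $\tau$ is the thread ending at $y$. To obtain a carving, split segments at step edges. For a single link, split off its two vertices and its hanging threads one at a time. \qed

\medskip
Below, $B_y$ denotes $S_y$ minus the sets of the children of $y$. The sets $B_y$ partition the graph, and $B_y$ meets $t$ in $\{y\}$. We put $c=2k+3$.

\paragraph{Proof of Lemma \ref{lem:simple}, features in $\{\fd,\fD\}$.}
Let $w=(k+1)c$. We show, by induction on $|S(\sigma)|$, that $[\sigma]$ is $w$-simple whenever the last vertex of $\sigma$ is not live. The main thread then gives the result.

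If $\sigma$ is a single link, then $[\sigma]$ is the disjoint union of its outer ends, which are roots, and of the sets $[\tau]$ of the threads hanging from it. Induction applies to these.

Otherwise, split $\sigma$ at its first step $l\to r$ into a link $\sigma_1$ and a segment $\sigma_2$. By induction $[\sigma_2]$ is simple. If $l$ is ground, so is $[\sigma_1]$, and we are done. If not, let $\tau_z$ be the thread ending at a non-root vertex $z$ of $l$, and let $\tau_z=\sigma_1$ for the root. For an antichain $Z$ of live vertices of $l$, put
\[
Y_Z=[\sigma_2]\cup\bigcup_{z\in Z}[\tau_z].
\]
By (a), a trace that exits $S(\tau_z)$ climbs $l$, enters $S(\sigma_2)$ and stays there. So $Y_Z$ is closed. Since $|Z|\leq k$, its cost is at most $w$.

We show that $Y_Z$ is simple, by induction on the number of vertices of $l$ below $Z$. This is known for $Z=\emptyset$. Otherwise choose $z\in Z$.
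\begin{itemize}
\item Suppose that $\tau_z$ is a single link. Let $Z'$ be $Z$ with $z$ replaced by its live children. Then $Y_Z$ is the disjoint union of $Y_{Z'}$, of the simple sets $[\tau_{z'}]$ for the non-live children $z'$ of $z$, and of the first vertex of $\tau_z$ if it is outer. That vertex is a root, because the rest is closed.
\item Suppose that $\tau_z$ contains a step, and let $l'\to r'$ be the last one. The link from the root of $r'$ to $z$ does not have feature $\fu$, so $r'$ is ground, and hence so is $l'$. By (c), this link contributes no outer vertex. The rest of $\tau_z$ ends at the root of $l'$, so $[\tau_z]$ is simple by the first induction. Now $Y_Z$ is the disjoint union of $[\tau_z]$ and $Y_{Z\setminus\{z\}}$.
\end{itemize}
Taking for $Z$ the root of $l$ gives $Y_Z=[\sigma]$. \qed

\paragraph{Proof of Lemma \ref{lem:simple}, features in $\{\fd,\fu\}$.}
Lemma \ref{lem:noU} also applies to the reversed sequence. For each node $v$ of $s$, it gives a set $S'_v$ that meets $s$ in $s|_v$ and has at most $c$ leaving edges. Let $N_y=B_y\cap s$ and $c'=\Delta c+c+\Delta$. The set $(B_y\cap S'_v)\setminus\{y\}$ shows that $N_y\cap s|_v$ has cost at most $c'$. In particular, every subterm of $s$ contained in $N_y$ is $c'$-simple.

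Let $w=(c'+\Delta+1)c'$. We show, from the leaves of $t$ upwards, that $S_y\cap V$ is $w$-simple. Let $Y_\emptyset$ consist of $y$ and of the sets $S_{y'}\cap V$ of its children. It is simple by induction, has cost at most $c'$, and has at most $c'$ roots in $s$. For an antichain $Z\subseteq N_y$ with $|Z|\leq c'+\Delta$, the set
\[
Y_Z=Y_\emptyset\cup\bigcup_{v\in Z}s|_v=Y_\emptyset\cup\bigcup_{v\in Z}(N_y\cap s|_v)
\]
is closed and has cost at most $w$.

It is simple, by induction on its size. If $s|_v\subseteq N_y$ for some $v\in Z$, split this subterm off. Otherwise every element of $Z$ is above a root of $Y_\emptyset$, so $|Z|\leq c'$. In that case remove one $v\in Z$ and replace it in $Z$ by its children in $N_y$.

Finally, $S_y\cap V=Y_Z$, where $Z$ consists of the at most $c+1$ roots of $S_y\cap V$ that lie in $N_y$. \qed

\paragraph{Proof of Lemma \ref{lem:comp}.}
Let $H$ be the union of $G(\delta_1)$ and $G(\delta_2)$, with the two copies of $u$ identified. The graph $G(\delta_1\delta_2)$ is obtained by deleting the tree edges of $u$ and merging the two links at each node of $u$. These operations do not increase the number of edges leaving a set, so we may count in $H$.

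1. In a carving of $G(\delta_2)$, replace each node $v$ of $u$ by the set $B_v$ of $G(\delta_1)$. Let $S$ be a set of the original carving, and consider an edge of $G(\delta_1)$ between $B_v$ and $B_{v'}$, with $v\in S$ and $v'\notin S$. The path from $v$ to $v'$ in $u$ contains an edge leaving $S$, say the edge above $y$. The edge under consideration then leaves $S_y$. So at most $(c+1)b_2$ edges leave the enlarged set. Finish by carving each $B_v$ through its intersections with a carving of $G(\delta_1)$, which adds at most $b_1$.

2. Let $Y$ be $w_2$-good for $\delta_2$. Let $A_1,\dots,A_j$ be disjoint $w_1$-simple sets for $\delta_1$ that meet $u$ in the maximal subterms $u|_{v_1},\dots,u|_{v_j}$ of $Y\cap u$. Then $j\leq w_2+1$. The set
\[
W=(Y\cup A_1\cup\dots\cup A_j)\setminus u
\]
is closed. The union of sets realizing the costs of $Y$ and of the $A_i$ shows that its cost is at most $w=w_2+(w_2+1)w_1$. Note also that a $w_1$-simple set that misses $u$ is $w$-good for $\delta_1\delta_2$.

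We prove that $W$ is $w$-good, by induction on $|Y|+\sum_i|A_i|$. The case $Y=\emptyset$ is trivial. Otherwise, fix for $Y$ and for each $A_i$ a decomposition into roots and strictly smaller good or simple parts.

Suppose that the decomposition of some $A_i$ does not remove $v_i$. Then one part contains $u|_{v_i}$ and the other parts miss $u$. Replace $A_i$ by the former part and apply induction. What is left of $W$ consists of roots and of simple sets missing $u$.

Otherwise, decompose $Y$, and decompose those $A_i$ whose $v_i$ is removed from $Y$. Each part of such an $A_i$ either misses $u$ or meets it in the subterm at one child of $v_i$. Every part of $Y$ is thus provided with its own simple sets, and induction applies to it. Again, what is left of $W$ consists of roots and of simple sets missing $u$.

Taking for $Y$ and $A_1$ the whole sets of outer vertices proves the lemma. \qed

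\end{document}
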